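# A short proof of random field induced order in the XY model with Kac interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crawford proved that the XY model on $\mathbb Z^d$, $d\ge2$, with a long but finite range interaction and a weak random field along one axis, orders along the perpendicular axis at low temperature. We give a short, self-contained proof. Completing a square turns the model into a gradient model whose spins lie on two intersecting circles. An explicit retraction of these circles decreases all distances, and a Peierls argument on a single scale follows. The proof controls individual spins and allows a shorter interaction range than the original.

## 1. Introduction

### The model

Let $d\ge2$. Let $J:\mathbb R^d\to[0,\infty)$ be even, Lipschitz and supported in the unit ball, with $\int J=1$. The letters $c,C$ denote positive constants that depend only on $d$ and $J$. Put $J_{xy}=L^{-d}J((x-y)/L)$, so that
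$$J_{xy}\le CL^{-d},\qquad j:=\sum_yJ_{xy}=1+O(1/L).$$
Let $(\alpha_x)_{x\in\mathbb Z^d}$ be independent uniform signs. A *box* is a product of finite integer intervals, and $\|\cdot\|$ is the sup norm. Given a box $\Lambda$ and a boundary value $b\in\mathbb R^2$, the energy of $\sigma\in(\mathbb S^1)^\Lambda$ is
$$H=-\frac12\sum_{x,y\in\Lambda}J_{xy}\,\sigma_x\cdot\sigma_y-\sum_{x\in\Lambda,\,y\notin\Lambda}J_{xy}\,\sigma_x\cdot b-\epsilon\sum_{x\in\Lambda}\alpha_x\,\sigma_x\cdot e_2 .$$
The Gibbs measure $\mu$ has density $Z^{-1}e^{-\beta H}$ with respect to the product of uniform probability measures $\nu$ on $\mathbb S^1$. Its expectation is $\langle\cdot\rangle$. Set
$$a=\sqrt{1-\epsilon^2}\,e_1,\qquad g_x=a+\epsilon\alpha_xe_2\in\mathbb S^1 .$$

**Theorem 1.** *There are constants $c,C,C_0$ with the following property. Let $0<\epsilon\le\frac12$, $0<\delta\le\epsilon^2/10$ and $\kappa=\epsilon^2\delta$, and suppose that*
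$$\min(\beta,L)\ge C_0\,\kappa^{-2}\log(1/\kappa).\tag{1}$$
*Then there is a set $D=D(\alpha)\subset\mathbb Z^d$, not depending on $\beta$, with $\mathbb P(x\in D)\le e^{-c\kappa^4L^d}$ for all $x$, such that*
$$\langle|\sigma_x-g_x|\rangle\le C\delta$$
*for every box $\Lambda$, every $b$ with $|b-a|\le c\kappa^2$, and every $x\in\Lambda\setminus D$.*

Crawford's theorem is phrased in terms of the mean field functional
$$\phi(m^+,m^-)=-\tfrac12|\bar m|^2-\tfrac\epsilon2\,e_2\cdot(m^+-m^-)-\tfrac1{2\beta}\big(S(m^+)+S(m^-)\big),$$
where $\bar m=\frac12(m^++m^-)$ and $S(m)=\inf_h\big(\log\int e^{\sigma\cdot h}d\nu-m\cdot h\big)$. Let $(\mathbf m^+,\mathbf m^-)$ be a minimizer with $\bar{\mathbf m}\cdot e_1\ge0$. Take $\Lambda=\Lambda_N=\{\|x\|\le N\}$ and $b=\bar{\mathbf m}$, and set $\sigma_x=b$ outside $\Lambda_N$.

Let $\ell_>=\lceil L^{1+\lambda}\rceil$ and $B_z=\{x:\|x-z\|\le\ell_>\}$. A set is *$\ell_>$-measurable* if it is a union of tiles $B_z$ with $z\in(2\ell_>+1)\mathbb Z^d$. Let $M_z$ be the average of $\sigma$ over $B_z$, and $M_z^\pm$ its average over $\{x\in B_z\cap\Lambda_N:\alpha_x=\pm1\}$.

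**Theorem 2** (the main theorem of [5], with sharper bounds). *Let $0<\lambda\le1$, $0<\epsilon\le\frac12$ and $\xi>0$. Put $\gamma=\epsilon^2\min(\xi,\epsilon^2)$ and $L_0=C\gamma^{-2}\log(1/\gamma)$. There is $\beta_0(\epsilon,\xi)$ such that, for all $\beta>\beta_0$, all $L\ge L_0$ and almost every $\alpha$, there are an $\ell_>$-measurable set $\mathcal D$ and an integer $N_0$ with the following properties.*

1. *$|\mathcal D\cap\Lambda_N|\le e^{-c\gamma^4L^d}|\Lambda_N|$ for all $N\ge N_0$.*
2. *If $z\in\Lambda_N$ and $B_z\cap\mathcal D=\varnothing$, then $|\langle M_z^\pm\rangle-\mathbf m^\pm|\le\xi$ and $|\langle M_z\rangle-\bar{\mathbf m}|\le\xi$.*

Section 5 checks that this covers the explicit range of $L$ stated in [5, Theorem 2.1].

We have made three conventions of [5] explicit. The interaction is ferromagnetic. Each pair is counted once in $H$, which is the normalization that gives $\phi$. Frozen boundary spins are not counted in $M_z^\pm$, since they lie at distance about $\epsilon$ from $\mathbf m^\pm$. The last convention matters only when $B_z\not\subset\Lambda_N$.

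### Previous work

Ordering perpendicular to a uniaxial random field was predicted in the physics literature; see [10, 12]. To our knowledge, Crawford's proof [5] is the only one for this model. It follows the two-scale method for Kac potentials in Presutti's book [11]; see also [3]. Its ingredients are:

- a classification of the stationary points of $\phi$, with a stability estimate;
- a contraction estimate for the mean field map;
- finite-volume entropy estimates and a passage to a continuum functional;
- a nonlocal flow that relaxes profiles in a wide collar around each contour.

The nearest-neighbour model was later treated by Crawford [6] for $d=3$ and by Crawford and Ruszel [7] for $d=2$. Those proofs are longer, and they also use two scales and a relaxation in a collar. The short argument of Ding and Zhuang [8] and its axiomatization [4] concern $d\ge3$ and rely on a Peierls condition for the system without disorder, which fails here.

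### What is new

Our proof uses none of the four ingredients above. They are replaced by the identity (2) and by Lemma 3, an inequality for two points in the plane.

The key point is as follows. Call a block bad if its average distance from each of the two wells exceeds $\eta$. Retracting the spins of a contour into one well gains energy *linear* in $\eta$, while the mismatch at the contour's boundary costs energy *quadratic* in $\eta$. So no wide collar is needed. The single-spin statement of Theorem 1 and the bounds in Theorem 2 also improve on [5].

Some ideas are borrowed. Reflecting continuous spins inside a contour is classical [2, 9]. Truncation towards a well is familiar in the calculus of variations; see [1]. The exceptional set is built from lattice animals, as in [5]. An approximate, nonlinear change of variables with a role similar to that of (2) appears in [6, 7].

We use three standard facts without proof:

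- Hoeffding's inequality: $\mathbb P(\sum w_y\alpha_y\ge t)\le\exp\big(-t^2/(2\sum w_y^2)\big)$ for $t\ge0$.
- At most $(2d)^{2n}$ connected subsets of $\mathbb Z^d$ of size $n$ contain a given point.
- The ergodic theorem: averages over growing cubes of the translates of a bounded measurable function of an i.i.d. field converge almost surely to its mean.

In Sections 2–4 we assume the hypotheses of Theorem 1. The constant $C_0$ is chosen last. By (1), taking it large makes $\kappa^2\beta/\log\beta$ and $\kappa^2L/\log L$ as large as we wish. We set $\operatorname{sgn}0=+1$.

## 2. Two circles

### Completing the square

Put $\tau_x=\sigma_x-\epsilon\alpha_xe_2$ for $x\in\Lambda$, and $\tau_x=a$ for $x\notin\Lambda$. Then $\tau_x\in\mathbb S_{\alpha_x}$ for every $x$, where
$$\mathbb S_\pm=\{p\in\mathbb R^2:|p\pm\epsilon e_2|=1\}.$$
These two circles meet exactly at $\pm a$.

The vectors $\tilde\sigma_x=\tau_x+\epsilon\alpha_xe_2$ have unit length, so
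$$\tfrac14|\tau_x-\tau_y|^2=-\tfrac12\tilde\sigma_x\cdot\tilde\sigma_y-\tfrac\epsilon2(\alpha_x-\alpha_y)\,e_2\cdot(\tilde\sigma_x-\tilde\sigma_y)+\text{const}.$$
Summing against $J_{xy}$ gives, up to a constant independent of the spins,
$$H=\frac14\sum_{x,y\in\mathbb Z^d}J_{xy}|\tau_x-\tau_y|^2-\sum_{x\in\Lambda}h_x\cdot\tau_x,\tag{2}$$
where
$$h_x=\epsilon\Big(\sum_{y\in\Lambda}J_{xy}\alpha_y+(1-j)\alpha_x\Big)e_2+(b-a)\sum_{y\notin\Lambda}J_{xy}.$$
The random field has been replaced by its local average, which is typically tiny. The first term of (2) favours constant $\tau$, and the only constants available are $\pm a$. This is why the model orders.

### The retraction

For $\alpha=\pm1$, the right half of $\mathbb S_\alpha$ is the graph $p_1=f_\alpha(p_2)$, where $f_\alpha(t)=\sqrt{1-(\epsilon+\alpha t)^2}$. On $[-\frac15,\frac15]$ the function $f_\alpha$ is $1$-Lipschitz and at least $0.7$.

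For $p\in\mathbb S_\alpha$, let $t$ be the point of $[-\delta,\delta]$ nearest to $p_2$, and define
$$\bar p=(f_\alpha(t),t),\qquad u(p)=|p_2-t|,\qquad p^s=(sp_1,p_2)\quad(s=\pm1).$$
Thus $p\mapsto\bar p$ folds each circle onto its right half and then clips it to a short arc around $a$. We have $|\bar p-a|\le2\delta$, $\bar p_1\ge0.7$, $u(p)\le2$ and $\overline{p^s}=\bar p$. Write
$$G(p,q)=|p-q|^2-|\bar p-\bar q|^2,\qquad w_-=\max(-w,0).$$

**Lemma 3.** *For $p\in\mathbb S_\alpha$ and $q\in\mathbb S_{\alpha'}$,*
$$G(p,q)\ge4(p_1q_1)_-+\tfrac\kappa4(1-\alpha\alpha')\big(u(p)+u(q)\big).$$

*Proof.* Replacing $p_1,q_1$ by their absolute values lowers $|p-q|^2$ by exactly $4(p_1q_1)_-$. So assume $p_1,q_1\ge0$.

If $\alpha=\alpha'$, the polar angles of $p,q$ about the common centre lie in $[-\frac\pi2,\frac\pi2]$. The retraction clips them to a fixed interval, so $G\ge0$. From now on let $\alpha'=-\alpha$.

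Suppose that $\max(|p_2|,|q_2|)\ge\epsilon$, say $|p_2|\ge\epsilon$. We have $|q-\epsilon\alpha e_2|=1$ and $|p-\epsilon\alpha e_2|^2=1-4\epsilon\alpha p_2$. Hence
$$|p-q|\ge\big||p-\epsilon\alpha e_2|-1\big|=\frac{4\epsilon|p_2|}{1+|p-\epsilon\alpha e_2|}\ge\tfrac43\epsilon^2 .$$
Since $|\bar p-\bar q|\le4\delta\le\frac25\epsilon^2$, we get $G\ge\epsilon^4\ge10\kappa$, which suffices.

Now suppose that $|p_2|,|q_2|<\epsilon$. By convexity of $|\cdot|^2$,
$$G\ge2(p-\bar p)\cdot(\bar p-\bar q)+2(q-\bar q)\cdot(\bar q-\bar p).$$
By symmetry it is enough to show $(p-\bar p)\cdot(\bar p-\bar q)\ge\frac\kappa4u(p)$. This is trivial if $u(p)=0$. Reflection in the horizontal axis exchanges the circles and commutes with the retraction, so we may assume $p_2>\delta$.

Write $f=f_\alpha$. Then $\bar p=(f(\delta),\delta)$, and $\bar q=(f(-t),t)$ for some $|t|\le\delta$. The chord of $f$ between $\delta$ and any other $t'\in[-\epsilon,\epsilon]$ has slope
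$$-\alpha\,\frac{2\epsilon+\alpha(t'+\delta)}{f(t')+f(\delta)} .$$
This has sign $-\alpha$ and modulus at least $(\epsilon-\delta)/2\ge\epsilon/\sqrt8$. Therefore
$$\begin{aligned}(p-\bar p)\cdot(\bar p-\bar q)&=\big(f(p_2)-f(\delta)\big)\big(f(\delta)-f(-t)\big)+u(p)(\delta-t)\\&\ge u(p)\Big(\tfrac{\epsilon^2}8(\delta+t)+\delta-t\Big)\ge\tfrac\kappa4u(p).\qquad\square\end{aligned}$$

We use the lemma through two consequences. The first is the linear gain: for $s=\operatorname{sgn}q_1$,
$$G(p,q)\ge\tfrac\kappa{80}|p^s-\bar p|-\tfrac\kappa4\alpha\alpha'\big(u(p)+u(q)\big).\tag{3}$$
To see this, it suffices to check that $|p^s-\bar p|\le20\big[(p_1q_1)_-+u(p)+u(q)\big]$. This is clear if the bracket is at least $\frac1{10}$. Otherwise $|p_2|,|q_2|\le\frac15$, so $|p_1|,|q_1|\ge0.7$, which forces $p_1q_1>0$. Then $p^s=(f_\alpha(p_2),p_2)$ and $|p^s-\bar p|\le2u(p)$.

The second is the quadratic cost of retracting only one point of a pair: for either sign $s$,
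$$\begin{aligned}|\bar p-q^s|^2-|p-q|^2&=2(p^s-\bar p)\cdot(q^s-\bar q)-G(p^s,\bar q)\\&\le2\,|p^s-\bar p|\,|q^s-\bar q|.\end{aligned}\tag{4}$$
The equality follows by expanding the squares, using $|p-q|=|p^s-q^s|$. The inequality uses $G\ge0$.

## 3. The Peierls bound

### Blocks

Fix $z_0\in\mathbb R^d$ and $\theta\in(0,1)$ such that $J\ge c$ on $\{\|z-z_0\|\le3\theta\}$. Let $\ell=\lfloor\theta L\rfloor$. For $i\in\mathbb Z^d$ put
$$Q_i=\ell i+\{0,\dots,\ell-1\}^d,\qquad Q_i^*=\bigcup_{\|k-i\|\le1}Q_k .$$
We identify a block with its index. Let $v\in\mathbb Z^d$ be a point nearest to $Lz_0/\ell$, and let $r=\lceil2/\theta\rceil+1$. Then
$$J_{xy}\ge c\,\ell^{-d}\qquad\text{for }x\in Q_i^*,\ y\in Q_{i+v}.\tag{5}$$
Blocks at distance $r$ or more do not interact. In particular $\|v\|<r$.

Define the defects $\Delta_x^s=|\tau_x^s-\bar\tau_x|$. Let $\eta=c_1\kappa$, with $c_1\in(0,1)$ to be fixed below. Call a block $i$ *$s$-good* if
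$$\sum_{x\in Q_i^*}\Delta_x^s\le\eta\,\ell^d,$$
and *bad* if it is neither $+$-good nor $-$-good. Blocks far from $\Lambda$ are $+$-good.

Let $\chi_k=\operatorname{sgn}\sum_{x\in Q_k}\tau_x\cdot e_1$. Since $\bar\tau_x\cdot e_1\ge0.7>\eta$, an $s$-good block $i$ has $\chi_k=s$ whenever $\|k-i\|\le1$.

### Contours

A *contour* is a nearest-neighbour connected component of the union of the cubes $\{k:\|k-i\|\le r\}$ over all bad $i$. A *wall* is a nearest-neighbour edge across which $\chi$ changes sign. Both ends of a wall are bad.

Each plaquette (unit square) has an even number of walls, and they all lie in one contour. Plaquettes generate the cycles of $\mathbb Z^d$. So for each contour $\Gamma$ there is a function $\psi^\Gamma:\mathbb Z^d\to\{\pm1\}$ that changes sign exactly across the walls in $\Gamma$.

Because $d\ge2$, the complement of a box is connected. We can therefore normalize $\psi^\Gamma=+1$ outside the bounding box of the bad blocks of $\Gamma$. For the same reason, $\psi^\Gamma=+1$ on all blocks that miss $\Lambda$, since $\chi=+1$ there. Finally $\chi=\prod_\Gamma\psi^\Gamma$, since both sides have the same walls and equal $+1$ far away.

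Let $A(\Gamma,\psi)$ be the event that $\Gamma$ is a contour, $\psi^\Gamma=\psi$, and $\chi=\psi$ on $\Gamma$. For a given $\Gamma$, at most $2^{|\Gamma|}$ functions $\psi$ can occur, since $\psi$ is determined by its restriction to $\Gamma$.

**Lemma 4.** *If a block $o$ is not $+$-good, then some $A(\Gamma,\psi)$ occurs with $o$ in the bounding box of $\Gamma$.*

*Proof.* Either $o$ is bad, or $\chi_o=-1$ and so some $\psi_o^\Gamma=-1$. In both cases the bounding box of some contour contains $o$. Take such a contour $\Gamma$ whose bounding box is maximal.

For any other contour $\Gamma'$, the function $\psi^{\Gamma'}$ is constant on the connected set $\Gamma$. If this constant were $-1$, the bounding box of $\Gamma'$ would strictly contain that of $\Gamma$. So it is $+1$, and $\chi=\psi^\Gamma$ on $\Gamma$. $\square$

### The probability of a contour

The disorder enters only through
$$W_i=\max_{x\in Q_i}\ \max_{R\text{ a box}}\Big|\sum_{y\in R}J_{xy}\alpha_y\Big| .$$
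Let $\zeta=c_2\kappa^2$, with $c_2\in(0,1)$ to be fixed below. Call a finite set of blocks $\Gamma$ *clean* if $\sum_{i\in\Gamma}W_i\le\zeta|\Gamma|$. By the choice of the constants in Theorem 1, we may assume $|b-a|\le\zeta$ and $1/L\le\zeta$. Then
$$|h_x|\le C(W_i+\zeta)\qquad\text{for }x\in Q_i\cap\Lambda.\tag{6}$$

**Proposition 5.** *If $\Gamma$ is clean, then $\mu(A(\Gamma,\psi))\le e^{-c\beta\kappa^2\ell^d|\Gamma|}$.*

*Proof.* Let $V=\bigcup_{i\in\Gamma}Q_i$. Given $\tau\in A(\Gamma,\psi)$, retract on $V$ and reflect according to $\psi$ elsewhere:
$$\tau'_x=\bar\tau_x\quad(x\in V),\qquad\tau'_x=\tau_x^{\psi_k}\quad(x\in Q_k,\ k\notin\Gamma).$$

If $k\notin\Gamma$, no bad block of $\Gamma$ is within distance $r$ of $k$. Hence
$$\psi\text{ is constant on the cube of radius }r\text{ around each }k\notin\Gamma.\tag{7}$$
If this constant is $-1$, every block of the cube meets the box $\Lambda$, so all blocks within distance $r-1$ of $k$ lie inside $\Lambda$. Thus the reflected spins lie in $\Lambda$ and do not interact with its complement. As $\bar a=a$, we have $\tau'=a$ outside $\Lambda$, so $\tau'$ is an admissible configuration.

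We compare the energies of $\tau$ and $\tau'$ using (2).

*Pairs outside $V$.* By (7), two interacting spins outside $V$ are either both reflected or both left alone. Their energy does not change.

*Pairs across the boundary of $V$.* Let $i\in\Gamma$ and $k\notin\Gamma$ with $\|i-k\|<r$. No block in the bounding box of $\{i,k\}$ is bad, because its cube of radius $r$ would contain both $i$ and $k$. Hence $\chi_k=\chi_i=\psi_i=\psi_k=:s$, and both blocks are $s$-good. By (4), the energy between them increases by at most
$$\sum_{x\in Q_i,\,y\in Q_k}J_{xy}\Delta_x^s\Delta_y^s\le C\ell^{-d}(\eta\ell^d)^2 .$$
There are at most $C|\Gamma|$ such pairs of blocks, so the total increase is at most $C\eta^2|V|$.

*Pairs inside $V$.* Put $s(y)=\operatorname{sgn}(\tau_y\cdot e_1)$. By (3), the energy decreases by at least
$$\frac\kappa{320}\sum_{y\in V}\sum_{x\in V}J_{xy}\Delta_x^{s(y)}-\frac\kappa8\sum_{x\in V}\alpha_xu(\tau_x)\sum_{y\in V}J_{xy}\alpha_y .$$
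For $x\in Q_i$, the last sum over $y$ involves at most $(2r)^d$ blocks, so its modulus is at most $CW_i$. Since $\Gamma$ is clean, the second term has modulus at most $C\zeta|V|$.

For the first term, let $i\in\Gamma$ be bad. Then $Q_i^*$ and $Q_{i+v}$ lie in $V$. By (5), each $y\in Q_{i+v}$ satisfies $\sum_{x\in Q_i^*}J_{xy}\Delta_x^{s(y)}\ge c\eta$, whichever sign $s(y)$ is. At least $(2r+1)^{-d}|\Gamma|$ blocks of $\Gamma$ are bad. So the first term is at least $c\kappa\eta|V|$.

*The field term.* At the reflected sites outside $V$, the vector $h_x$ is parallel to $e_2$, so $h_x\cdot\tau_x$ does not change. On $V$ the total change is at most $C\zeta|V|$, by (6).

Altogether,
$$H(\tau)-H(\tau')\ge(c\kappa\eta-C\eta^2-C\zeta)|V|,$$
with $c,C$ independent of $c_1,c_2$. Fix $c_1$ small, and then $c_2$ small. This gives
$$H(\tau)-H(\tau')\ge c\kappa^2|V|.\tag{8}$$

*Entropy.* Let $\omega$ denote the spins in $\Lambda\setminus V$, and let $E(\omega)$ be the minimum of $H$ over the spins in $\Lambda\cap V$. The function $H$ is $C$-Lipschitz in each spin. Restricting each spin of $\Lambda\cap V$ to lie within $1/\beta$ of a minimizing configuration gives
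$$Z\ge(c/\beta)^{|V|}\int e^{-\beta E(\omega)}\,d\omega .$$
On $A(\Gamma,\psi)$, (8) gives $H(\tau)\ge E(\omega')+c\kappa^2|V|$, where $\omega\mapsto\omega'$ is the fixed, measure-preserving reflection prescribed by $\psi$. Integrating,
$$\mu(A(\Gamma,\psi))\le\big(C\beta e^{-c\beta\kappa^2}\big)^{|V|}.$$
By (1), the factor $C\beta$ is absorbed in the exponential. $\square$

## 4. Proof of Theorem 1

**The exceptional set.** Let $\mathcal A_n(o)$ be the family of connected sets of $n$ blocks whose bounding box contains $o$. Each such set has a point within distance $n$ of $o$, so $|\mathcal A_n(o)|\le C^n$. Call $o$ *dirty* if some set in $\bigcup_n\mathcal A_n(o)$ is not clean. Let $D$ be the union of the blocks within distance $r$ of a dirty block. The map $\alpha\mapsto D$ commutes with translations by $\ell\mathbb Z^d$.

Fix $\Gamma$ with $|\Gamma|=n$. Then $\sum_{i\in\Gamma}W_i$ is the maximum of the linear forms
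$$\sum_{i\in\Gamma}\pm\sum_{y\in R_i}J_{x_iy}\alpha_y=:\sum_yw_y\alpha_y$$
over the signs, the sites $x_i\in Q_i$, and the boxes $R_i\subset\{y:\|y-x_i\|\le L\}$. There are at most $L^{Cn}$ such forms. Each has $|w_y|\le CL^{-d}$ and $\sum|w_y|\le Cn$, hence $\sum w_y^2\le CnL^{-d}$. By Hoeffding's inequality,
$$\mathbb P(\Gamma\text{ is not clean})\le\big(L^Ce^{-c\kappa^4L^d}\big)^n .$$
By (1), $\kappa^4L^d\ge(\kappa^2L)^2$ exceeds a large multiple of $\log L$. Summing over $\Gamma\in\mathcal A_n(o)$, over $n$, and over the blocks $o$ near $x$ gives $\mathbb P(x\in D)\le e^{-c\kappa^4L^d}$.

**Blocks are good.** If $o$ is not dirty, Lemma 4 and Proposition 5 give
$$\mu(o\text{ is not }{+}\text{-good})\le\sum_{n\ge1}\big(Ce^{-c\beta\kappa^2\ell^d}\big)^n\le\frac1\beta\le\delta .$$
Let $x\in\Lambda\setminus D$. This bound applies to every block that interacts with $x$. Since $|\tau_y-a|\le\Delta_y^++2\delta$ and $\eta\le\delta$, we get
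$$\Big\langle\sum_yJ_{xy}|\tau_y-a|\Big\rangle\le C\delta.\tag{9}$$

**A single spin.** Given the other spins, $\sigma_x$ has density proportional to $e^{\beta F\cdot\sigma_x}$, where
$$F=\sum_{y\in\Lambda\setminus\{x\}}J_{xy}\sigma_y+b\sum_{y\notin\Lambda}J_{xy}+\epsilon\alpha_xe_2
=jg_x+\sum_yJ_{xy}(\tau_y-a)+h_x-J_{xx}\sigma_x .$$
The single block containing $x$ is clean, so $|h_x|\le C\zeta$ by (6). Together with (9), this gives $\langle|F-g_x|\rangle\le C\delta$.

The conditional mean of $|\sigma_x-g_x|$ is at most $C(|F-g_x|+\beta^{-1/2})$. This is trivial if $|F-g_x|\ge\frac12$. Otherwise $|F|\ge\frac12$, and $\hat F=F/|F|$ is within $2|F-g_x|$ of $g_x$. The density is then proportional to $\exp(-\frac12\beta|F|\,|\sigma_x-\hat F|^2)$, so the conditional mean of $|\sigma_x-\hat F|$ is at most $C\beta^{-1/2}$.

Since $\beta^{-1/2}\le\delta$, Theorem 1 follows. $\square$

## 5. Proof of Theorem 2

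**The mean field minimizer.** The entropy $S$ is nonpositive, finite on the open unit disc, and equal to $-\infty$ outside the closed disc. Completing the square again,
$$\phi+\tfrac{1+\epsilon^2}2=\tfrac14\big(2-|m^+|^2-|m^-|^2\big)+\tfrac18|m^+-m^--2\epsilon e_2|^2+\tfrac1{2\beta}\big(|S(m^+)|+|S(m^-)|\big).$$
All three terms are nonnegative where $\phi$ is finite. Testing with $m^\pm=\rho(a\pm\epsilon e_2)$, for $\rho<1$ close to $1$, shows that the minimum of the right side tends to $0$ as $\beta\to\infty$.

Every limit point of minimizers therefore has $|m^\pm|=1$ and $m^\pm=\bar m\pm\epsilon e_2$. So $\bar m\in\mathbb S_+\cap\mathbb S_-=\{\pm a\}$. Since $\bar{\mathbf m}\cdot e_1\ge0$,
$$\mathbf m^\pm\to a\pm\epsilon e_2\qquad(\beta\to\infty).$$

Take $\delta=c_3\min(\xi,\epsilon^2)$ with $c_3$ small, so that $\kappa=c_3\gamma$. Choose $\beta_0(\epsilon,\xi)$ so that every $\beta>\beta_0$ satisfies the bound in (1) and has $|\mathbf m^\pm-(a\pm\epsilon e_2)|\le c\kappa^2$. If the constant in $L_0$ is large, Theorem 1 applies with $b=\bar{\mathbf m}$ for all $L\ge L_0$.

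**Part 1.** Let $D'$ be the set of $z$ for which some box $R\subset B_z$ has $|\sum_{y\in R}\alpha_y|>\delta|B_z|$. By Hoeffding's inequality,
$$\mathbb P(z\in D')\le2|B_z|^2e^{-\delta^2|B_z|/2}.$$
Let $\mathcal D$ be the union of the tiles that meet $D\cup D'$. Since $L^d\le|B_z|\le L^C$, a union bound gives $\mathbb P(z\in\mathcal D)\le\frac12e^{-c\gamma^4L^d}$ for all $z$. The map $\alpha\mapsto\mathcal D$ commutes with translations by $\ell(2\ell_>+1)\mathbb Z^d$. The ergodic theorem for this sublattice gives part 1.

**Part 2.** Suppose $B_z\cap\mathcal D=\varnothing$. Averaging Theorem 1 over the sites with $\alpha_x=\pm1$ gives
$$|\langle M_z^\pm\rangle-(a\pm\epsilon e_2)|\le C\delta .$$
Averaging over all sites, and using $z\notin D'$ with $R=B_z\cap\Lambda_N$, gives
$$|\langle M_z\rangle-a|\le C\delta+\epsilon\delta+|b-a| .$$
So all three errors in part 2 are at most $C\delta$, which is at most $\xi$ when $c_3$ is small. $\square$

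**The explicit range in [5].** Crawford's theorem is stated for small $\epsilon$. Its requirements include $L^\lambda>8$ and
$$\min(\epsilon^2,\xi^2,L^{-\lambda d})\ge C_*\Big(L^{\frac23(\lambda-1)+2\lambda d}+L^{2\lambda d}e^{-c_*\epsilon^2L^\lambda}\Big),$$
for unspecified constants $c_*,C_*$. Fix any $c_*>0$ and $C_*\ge1$. These requirements force
$$\lambda\le\frac2{9d+2}\le\frac1{10},\qquad\xi\ge L^{-1/3},\qquad e^{-c_*\epsilon^2L^\lambda}\le\epsilon^2 .$$
For $\epsilon^2\le e^{-c_*}$, the last inequality gives $\epsilon^2\ge L^{-\lambda}\ge L^{-1/10}$. Hence $\gamma\ge L^{-13/30}$.

As $30/13>2$ and $\gamma\le\epsilon^4$, it follows that $L\ge\gamma^{-30/13}\ge L_0$ for all small $\epsilon$, uniformly in $\xi$. So Theorem 2 covers the whole range of [5].

In that range $\gamma^4L^d\ge L^{4/15}$, so the density of $\mathcal D$ is at most $e^{-cL^{4/15}}$. The bound obtained in [5] is $CL^{2d}e^{-cL^{2/45}}$.
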